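\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathsf{M}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sch}[1]{{}_{D(#1)}#1}
\newcommand{\DSch}[1]{{}_{D(#1)}#1^{\ast\mathrm{cop}}}

\begin{document}

\title{\bf\Large Schr\"odinger representations from the viewpoint of\\ coinduced modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ and $B$ be finite-dimensional Hopf algebras over a field. Shimizu and Wakui proved that the equivalence ${}_{D(A)}\Mod\approx{}_{D(B)}\Mod$ induced by a linear monoidal equivalence ${}_A\Mod\approx{}_B\Mod$ preserves the Schr\"odinger representation of the Drinfel'd double. We give a shorter proof. Applying the counit to the two formulas that define the representation shows that it is coinduced from the trivial $A$-module, and the theorem follows. The argument needs no Yetter-Drinfel'd modules, no induction functor of Radford, no ends and no cocycles. From the multiplication of the double it needs only the factorization $D(A)=AA^{\ast}$. Exchanging the two factors gives the corresponding theorem for the dual Schr\"odinger representation.
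\end{abstract}

\section{Introduction}

A finite-dimensional Hopf algebra $A$ over a field $\kk$ is a module over its Drinfel'd double $D(A)$, in such a way that the subalgebra $A$ acts by the adjoint action. Following Majid \cite{MajidBook}, this module is called the \emph{Schr\"odinger module}; we write $\Sch{A}$ for it. The category ${}_{D(A)}\Mod$ of $D(A)$-modules is the center of the monoidal category ${}_A\Mod$. Hence a $\kk$-linear monoidal equivalence $F:{}_A\Mod\to{}_B\Mod$ induces an equivalence $\widetilde F:{}_{D(A)}\Mod\to{}_{D(B)}\Mod$. The main theorem of Shimizu and Wakui \cite[Theorem 3.4 and Corollary 3.5]{SW} asserts that
\[
  \widetilde F(\Sch{A})\cong\Sch{B}.
\]
Their monoidal Morita invariants indexed by braids are built on this fact.

The proof in \cite{SW} shows that $\Sch{A}$ represents the functor $\Hom_A(-,\kk)$ on $D(A)$-modules, and then applies Yoneda's lemma. The work lies in the representability, which takes four steps. One passes to Yetter-Drinfel'd modules, introduces a Yetter-Drinfel'd structure on $V\otimes A$ due to Radford \cite{Radford}, invokes an adjunction of Hu and Zhang \cite{HuZhang}, and finally matches the case $V=\kk$ with $\Sch{A}$ by a calculation in Sweedler's notation. Two other routes are known. Masuoka observed that the theorem can be derived from cocycle deformations \cite[Remark 3.7]{SW}. One can also describe the right adjoint of the forgetful functor of the center by an end, and then compute that end for a Hopf algebra; see \cite{Shimizu}, and \cite[\S4.4]{FGSW} for a recent account in the setting of module categories.

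In this paper we keep the appeal to Yoneda's lemma and replace the four steps by the identities
\begin{equation}\label{eq:counit}
  \varepsilon(a\bullet b)=\varepsilon(a)\varepsilon(b),\qquad
  \varepsilon(p\bullet b)=\langle p,S^{-1}(b)\rangle
  \qquad(a,b\in A,\ p\in A^{\ast}),
\end{equation}
where $\bullet$ is the Schr\"odinger action. The first says that the counit is $A$-linear. The second says that the counit puts $\Sch{A}$ in perfect duality with the other factor of $D(A)=AA^{\ast}$. These two properties characterize a coinduced module, for a reason that has nothing to do with Hopf algebras. Thus there is no second module to construct and no intertwiner to check against the formulas. The whole proof consists of Lemma~\ref{lem:lift}, Proposition~\ref{prop:univ} and Theorem~\ref{thm:main}\,(1), each of which takes a few lines.

The theorem, and the idea of proving it by a universal property, belong to Shimizu and Wakui. That property is also the one defining Davydov's full center \cite{Davydov} of the unit algebra. Lemma~\ref{lem:lift} is a form of the classical Frobenius reciprocity for coinduced modules. In the semisimple case, the commutant of $D(A)$ on $\Sch{A}$ was determined by Zhu \cite{Zhu}, and the companion description of the induced module $D(A)\otimes_A\kk$ as $A^{\ast}$ is used by Burciu \cite{Burciu}. What we contribute is the observation that \eqref{eq:counit} alone suffices.

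The paper is arranged as follows. In Section 2, we prove the universal property of the Schr\"odinger module. In Section 3, we recall what $\widetilde F$ is and prove the theorem, including the accompanying assertions of \cite[Theorem 3.4]{SW}. In Section 4, which the main theorem does not need, we treat the dual Schr\"odinger module and the infinite-dimensional variant. No result of \cite{SW} is used in our proofs.

We work over a fixed field $\kk$, about which nothing is assumed. Modules are left modules, and ${}_H\Mod$ is the category of modules over an algebra $H$. The structure maps of a Hopf algebra are written $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$, $\varepsilon$ and $S$, and $\kk$ also denotes its trivial module. Hopf algebras are finite-dimensional except in Subsection 4.2, so their antipodes are bijective \cite[Theorem 2.1.3]{Mon}.

\section{The Schr\"odinger module as a coinduced module}

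\subsection{Preliminaries: the double and its Schr\"odinger module}

The Drinfel'd double $D(A)=A^{\ast\mathrm{cop}}\otimes A$ is a finite-dimensional Hopf algebra containing $A^{\ast\mathrm{cop}}$ and $A$ as Hopf subalgebras, and $p\otimes a$ is the product $pa$. Our conventions are those of \cite[Chapter IX]{Kassel} and \cite{SW}. The antipode of $D(A)$ is bijective, reverses products and preserves both subalgebras. Applying it to $D(A)=A^{\ast}A$, we get
\begin{equation}\label{eq:fact}
  D(A)=A^{\ast}A=AA^{\ast},
\end{equation}
where $HK$ means the span of the products $hk$ with $h\in H$ and $k\in K$.

The \emph{Schr\"odinger module} $\Sch{A}$ \cite[Example 7.1.8]{MajidBook} is, in these conventions, the vector space $A$ with the $D(A)$-action determined by
\begin{equation}\label{eq:sch}
  a\bullet b=\sum a_{(1)}bS(a_{(2)}),\qquad
  p\bullet b=\sum\langle p,S^{-1}(b_{(1)})\rangle\,b_{(2)}
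\end{equation}
for $a,b\in A$ and $p\in A^{\ast}$.

\subsection{Recognizing a coinduced module}

\begin{lem}\label{lem:lift}
Let $D$ be an algebra, $H$ a subalgebra and $K$ a subspace with $D=HK$. Let $\pi:E\to V$ be an $H$-linear map from a $D$-module to an $H$-module, and assume that
\begin{equation}\label{eq:pair}
  E\longrightarrow\Hom_{\kk}(K,V),\qquad x\longmapsto\bigl(p\mapsto\pi(px)\bigr)
\end{equation}
is bijective. Then, for every $D$-module $M$, composition with $\pi$ is a bijection
\[
  \Hom_D(M,E)\longrightarrow\Hom_H(M,V).
\]
\end{lem}

\begin{proof}
Let $f:M\to V$ be $H$-linear. Since \eqref{eq:pair} is bijective, exactly one linear map $g:M\to E$ satisfies
\begin{equation}\label{eq:g}
  \pi\bigl(p\,g(m)\bigr)=f(pm)\qquad(m\in M)
\end{equation}
for all $p\in K$. Any $D$-linear lift of $f$ satisfies \eqref{eq:g}, so it can only be $g$. As $\pi$ and $f$ are $H$-linear and $D=HK$, equation \eqref{eq:g} holds for all $p\in D$. Taking $p=1$ gives $\pi\circ g=f$. For $d\in D$ and $p\in K$ it gives
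\[
  \pi\bigl(p\,d\,g(m)\bigr)=f(pdm)=\pi\bigl(p\,g(dm)\bigr),
\]
and so $d\,g(m)=g(dm)$ by the injectivity of \eqref{eq:pair}.
\end{proof}

\begin{prop}\label{prop:univ}
Composition with the counit $\varepsilon:\Sch{A}\to\kk$ is a bijection
\[
  \Hom_{D(A)}(M,\Sch{A})\cong\Hom_A(M,\kk),
\]
natural in the $D(A)$-module $M$.
\end{prop}

\begin{proof}
Applying $\varepsilon$ to \eqref{eq:sch} gives \eqref{eq:counit}. By \eqref{eq:fact}, we may take $H=A$, $K=A^{\ast}$ and $\pi=\varepsilon$ in Lemma~\ref{lem:lift}. Indeed, the first identity of \eqref{eq:counit} says that $\pi$ is $A$-linear, and the second says that \eqref{eq:pair} is the bijection $S^{-1}:A\to A=A^{\ast\ast}$.
\end{proof}

Let $R_A:{}_{D(A)}\Mod\to{}_A\Mod$ be the restriction functor, and let $I_A$ be a right adjoint of it, for example the coinduction functor $\Hom_A(D(A),-)$. The proposition says that $\Sch{A}\cong I_A(\kk)$. In the terminology of \cite{SW}, it says that $\Sch{A}$ is a \emph{Schr\"odinger object} for ${}_A\Mod$.

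\section{Invariance of the Schr\"odinger module}

\subsection{The equivalence induced on the doubles}

This subsection only explains the words ``induced by $F$'' in the statement of the theorem. The construction is standard, and a reader who accepts it may go on to Subsection 3.2.

An object of the center $\mathcal Z({}_A\Mod)$ is an $A$-module $M$ with a \emph{half-braiding}, that is, an isomorphism $c^M_X:X\otimes M\to M\otimes X$ natural in $X\in{}_A\Mod$ and satisfying \eqref{eq:z1} below. Morphisms are the $A$-linear maps $h:M\to N$ satisfying \eqref{eq:z2}, and the tensor product is defined by \eqref{eq:z3}:
\begin{align}
  c^M_{X\otimes Y}&=(c^M_X\otimes\id_Y)(\id_X\otimes c^M_Y),\label{eq:z1}\\
  (h\otimes\id_X)\,c^M_X&=c^N_X\,(\id_X\otimes h),\label{eq:z2}\\
  c^{M\otimes N}_X&=(\id_M\otimes c^N_X)(c^M_X\otimes\id_N).\label{eq:z3}
\end{align}
The unit is $\kk$ with $c^{\kk}=\id$, and the braiding $N\otimes M\to M\otimes N$ is $c^M_N$.

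Let $\{e_i\}$ be a basis of $A$ with dual basis $\{e_i^{\ast}\}$. Giving each $D(A)$-module $M$ the half-braiding $c^M_X(x\otimes m)=\sum_i e_i^{\ast}m\otimes e_ix$ is an isomorphism of $\kk$-linear braided monoidal categories ${}_{D(A)}\Mod\to\mathcal Z({}_A\Mod)$; see \cite[Theorem XIII.5.1 and its proof]{Kassel}. We identify the two categories, so that $R_A$ forgets the half-braiding.

\begin{lem}\label{lem:center}
Let $F:{}_A\Mod\to{}_B\Mod$ be a $\kk$-linear monoidal equivalence. There is exactly one $\kk$-linear braided monoidal equivalence $\widetilde F:{}_{D(A)}\Mod\to{}_{D(B)}\Mod$ with $R_B\widetilde F=FR_A$ as monoidal functors.
\end{lem}

\begin{proof}
Let $\phi_{X,Y}:FX\otimes FY\to F(X\otimes Y)$ and $\omega:\kk\to F\kk$ be the constraints of $F$. Since $F$ is an equivalence, the rule
\begin{equation}\label{eq:transport}
  c^{FM}_{FX}=\phi_{M,X}^{-1}\circ F(c^M_X)\circ\phi_{X,M}
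\end{equation}
is a bijection between the natural isomorphisms $-\otimes M\to M\otimes-$ and the natural isomorphisms $-\otimes FM\to FM\otimes-$. Use $\phi$ and $\omega$ to identify tensor products, which is unambiguous by their coherence axioms. Then \eqref{eq:transport} reads $c^{FM}_{FX}=F(c^M_X)$, and $F$ carries each of \eqref{eq:z1}--\eqref{eq:z3} to the same equation over $B$. As $F$ is faithful and essentially surjective, each equation holds over $A$ if and only if it holds over $B$. By \eqref{eq:z1} and \eqref{eq:z2}, the assignment $\widetilde F(M,c^M)=(FM,c^{FM})$, $\widetilde F(h)=F(h)$ is therefore an equivalence. By \eqref{eq:z3} and $c^{\kk}=\id$, the maps $\phi_{M,N}$ and $\omega$ are morphisms of the center. Thus $\widetilde F$ is monoidal, and it is braided by \eqref{eq:transport}.

For uniqueness, the condition $R_B\widetilde F=FR_A$ fixes everything except the half-braiding on $FM$. Being braided forces \eqref{eq:transport} whenever $X$ is the restriction of a $D(A)$-module. By \eqref{eq:fact} and a dimension count, $D(A)$ is a free left $A$-module, so every $A$-module is a quotient of such an $X$. Hence every $B$-module is a quotient of such an $FX$, and naturality determines $c^{FM}$.
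\end{proof}

\subsection{The invariance theorem}

Neither the tensor product nor the braiding plays a role in the following statement.

\begin{thm}\label{thm:main}
Let $F:{}_A\Mod\to{}_B\Mod$ and $G:{}_{D(A)}\Mod\to{}_{D(B)}\Mod$ be equivalences of categories such that $R_BG\cong FR_A$.
\begin{itemize}
\item[(1)] If $F(\kk)\cong\kk$, then $G(\Sch{A})\cong\Sch{B}$.
\item[(2)] $GI_A\cong I_BF$.
\end{itemize}
\end{thm}

\begin{proof}
(1) We have the following bijections, natural in the $D(A)$-module $M$:
\begin{align*}
  \Hom_{D(B)}\bigl(GM,G(\Sch{A})\bigr)
  &\cong\Hom_{D(A)}(M,\Sch{A})&&\text{($G$ is an equivalence)}\\
  &\cong\Hom_A(R_AM,\kk)&&\text{(Proposition~\ref{prop:univ})}\\
  &\cong\Hom_B(R_BGM,\kk)&&\text{(apply $F$)}\\
  &\cong\Hom_{D(B)}(GM,\Sch{B})&&\text{(Proposition~\ref{prop:univ})}.
\end{align*}
Since $G$ is an equivalence, Yoneda's lemma gives $G(\Sch{A})\cong\Sch{B}$.

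(2) The same chain, with the adjunctions in place of Proposition~\ref{prop:univ}, gives a bijection $\Hom_{D(B)}(GM,GI_AV)\cong\Hom_{D(B)}(GM,I_BFV)$ natural in $M$ and $V$.
\end{proof}

A monoidal equivalence satisfies $F(\kk)\cong\kk$, so we may take $G=\widetilde F$.

\begin{cor}[Shimizu and Wakui]\label{cor:SW}
Let $A$ and $B$ be finite-dimensional Hopf algebras over $\kk$, and let $F:{}_A\Mod\to{}_B\Mod$ be a $\kk$-linear monoidal equivalence. The induced equivalence $\widetilde F$ satisfies
\[
  \widetilde F(\Sch{A})\cong\Sch{B}\qquad\text{and}\qquad\widetilde FI_A\cong I_BF.
\]
\end{cor}

Together with Proposition~\ref{prop:univ} and Lemma~\ref{lem:center}, this is the full content of \cite[Theorem 3.4 and Corollary 3.5]{SW}.

\begin{rem}
The isomorphism can be written down. Put $f=\omega^{-1}\circ F(\varepsilon_A)$. The chain above, for $M=\Sch{A}$, sends the identity to the unique $D(B)$-linear map $\theta:\widetilde F(\Sch{A})\to\Sch{B}$ with $\varepsilon_B\circ\theta=f$. By \eqref{eq:g} and \eqref{eq:counit},
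\[
  \theta(m)=\sum_j f(b_j^{\ast}m)\,S(b_j),
\]
where $\{b_j\}$ is a basis of $B$ with dual basis $\{b_j^{\ast}\}$.
\end{rem}

\section{Applications and complements}

\subsection{The dual Schr\"odinger module}

The \emph{dual Schr\"odinger module} $\DSch{A}$, due to Fang \cite{Fang}, is the vector space $A^{\ast}$ with the $D(A)$-action determined by
\[
  p\bullet q=\sum p_{(2)}\,q\,S^{-1}(p_{(1)}),\qquad
  a\bullet q=\sum q_{(1)}\langle q_{(2)},a\rangle
  \qquad(p,q\in A^{\ast},\ a\in A).
\]
In \cite{SW} it is handled by a second induction functor, the duality of Yetter-Drinfel'd modules and a separate calculation. Here it is enough to exchange the two factors of $D(A)$.

\begin{prop}\label{prop:dual}
Evaluation at $1\in A$ induces a bijection
\[
  \Hom_{D(A)}(M,\DSch{A})\cong\Hom_{A^{\ast}}(M,\kk),
\]
natural in the $D(A)$-module $M$.
\end{prop}

\begin{proof}
We have $(p\bullet q)(1)=p(1)q(1)$ and $(a\bullet q)(1)=q(a)$. Apply Lemma~\ref{lem:lift} with $H=A^{\ast}$, $K=A$ and $\pi(q)=q(1)$; the map \eqref{eq:pair} is the identity of $A^{\ast}$.
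\end{proof}

Write $R^A:{}_{D(A)}\Mod\to{}_{A^{\ast}}\Mod$ for the restriction functor. Since $A^{\ast}$-modules are the same as right $A$-comodules, the next statement contains \cite[Corollary 3.9]{SW}.

\begin{cor}
Let $F:{}_{A^{\ast}}\Mod\to{}_{B^{\ast}}\Mod$ and $G:{}_{D(A)}\Mod\to{}_{D(B)}\Mod$ be equivalences with $R^BG\cong FR^A$ and $F(\kk)\cong\kk$. Then $G(\DSch{A})\cong\DSch{B}$.
\end{cor}

\begin{proof}
Use Proposition~\ref{prop:dual} instead of Proposition~\ref{prop:univ} in the proof of Theorem~\ref{thm:main}\,(1).
\end{proof}

\subsection{Hopf algebras of arbitrary dimension}

There is a variant \cite[Theorem 3.3]{SW} for arbitrary Hopf algebras with bijective antipode, stated directly in terms of Radford's functor. We include it for completeness. The adjunction below is that of \cite{HuZhang}, and we claim no simplification of it.

For such an $A$, the center of ${}_A\Mod$ is isomorphic to the category of Yetter-Drinfel'd modules \cite{Majid}. These are the $A$-modules $M$ with a right coaction $\rho(m)=\sum m_{(0)}\otimes m_{(1)}$ such that
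\begin{equation}\label{eq:YD}
  \rho(hm)=\sum h_{(2)}m_{(0)}\otimes h_{(3)}m_{(1)}S^{-1}(h_{(1)})\qquad(h\in A,\ m\in M),
\end{equation}
and the half-braiding is $x\otimes m\mapsto\sum m_{(0)}\otimes m_{(1)}x$. Radford's functor \cite[Proposition 2]{Radford} sends an $A$-module $V$ to the Yetter-Drinfel'd module $V\otimes A$ with coaction $\id\otimes\Delta$ and action
\[
  h(v\otimes a)=\sum h_{(2)}v\otimes h_{(3)}aS^{-1}(h_{(1)}).
\]
The map $\pi=\id\otimes\varepsilon:V\otimes A\to V$ is $A$-linear and surjective. Given an $A$-linear map $f:M\to V$, the only colinear map $g:M\to V\otimes A$ with $\pi\circ g=f$ is $g=(f\otimes\id)\circ\rho$. Applying $f\otimes\id$ to \eqref{eq:YD} shows that $g$ is $A$-linear. Thus Radford's functor is right adjoint to the forgetful functor. In particular, its value at $\kk$ is a Schr\"odinger object, and in finite dimension it may serve as our $I_A$.

The proof of Lemma~\ref{lem:center}, read as a statement about centers, used finite dimension only to write each $A$-module as a quotient of an object of the center. The surjection $\pi$ now does this. Hence Lemma~\ref{lem:center} and Theorem~\ref{thm:main}\,(2) hold, with the same proofs, for the Yetter-Drinfel'd categories of any two Hopf algebras with bijective antipode. This recovers all parts of \cite[Theorem 3.3]{SW}.

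\begin{thebibliography}{99}

\bibitem{Burciu} S.~Burciu, \emph{On normal Hopf subalgebras of semisimple Hopf algebras}, arXiv:0811.3738.

\bibitem{Davydov} A.~Davydov, \emph{Centre of an algebra}, Adv. Math. \textbf{225} (2010), 319--348; arXiv:0908.1250.

\bibitem{FGSW} M.~Faitg, A.~M.~Gainutdinov, C.~Schweigert and J.-O.~Willprecht, \emph{Deformations of mixed associators in module categories}, arXiv:2604.00837.

\bibitem{Fang} X.~Fang, \emph{Quantum groups, $q$-Boson algebras and quantized Weyl algebras}, arXiv:1004.0171.

\bibitem{HuZhang} J.~Hu and Y.~Zhang, \emph{The $\beta$-character algebra and a commuting pair in Hopf algebras}, Algebr. Represent. Theory \textbf{10} (2007), 497--516.

\bibitem{Kassel} C.~Kassel, \emph{Quantum Groups}, Graduate Texts in Mathematics 155, Springer, 1995.

\bibitem{Majid} S.~Majid, \emph{Representations, duals and quantum doubles of monoidal categories}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{26} (1991), 197--206.

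\bibitem{MajidBook} S.~Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press, 1995.

\bibitem{Mon} S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series in Mathematics 82, American Mathematical Society, 1993.

\bibitem{Radford} D.~E.~Radford, \emph{On oriented quantum algebras derived from representations of the quantum double of a finite-dimensional Hopf algebra}, J. Algebra \textbf{270} (2003), 670--695.

\bibitem{Shimizu} K.~Shimizu, \emph{The monoidal center and the character algebra}, J. Pure Appl. Algebra \textbf{221} (2017), 2338--2371; arXiv:1504.01178.

\bibitem{SW} K.~Shimizu and M.~Wakui, \emph{Schr\"odinger representations from the viewpoint of monoidal categories}, arXiv:1312.5037. Statement numbers refer to the arXiv text.

\bibitem{Zhu} Y.~Zhu, \emph{A commuting pair in Hopf algebras}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2847--2851.

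\end{thebibliography}

\end{document}
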